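\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title[Crossing discrepancy of an arrangement]
{The crossing discrepancy of an arrangement of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arrangement of $n$ lines in the real affine plane, not
all concurrent and not all parallel. The discrepancy of a line is the
difference between the numbers of vertices on its two sides.
B\'ar\'any conjectured that the discrepancy of some line of the
arrangement is at least a fixed positive fraction of the number of
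vertices, and proved this for lines in general position. We prove the
conjecture for all arrangements. More precisely, if the largest pencil
of the arrangement has $n-s$ lines, then at least $cs$ lines have
discrepancy at least $csn$, where $c>0$ is an absolute constant. Both
estimates are sharp up to the value of $c$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a set of $n$ distinct lines in $\R^2$. A point of $\R^2$
lying on at least two of the lines is called {\it a vertex}. Denote by
$X$ the set of vertices. Any number of lines may pass through a
vertex, and parallel lines are allowed.

For $L\in\A$, let $L^+$ and $L^-$ be the open half-planes bounded by
$L$. The numbers
$$
\disc(L)=\big|\,|X\cap L^+|-|X\cap L^-|\,\big|\ ,
\qquad
\disc(\A)=\max_{L\in\A}\ \disc(L)
$$
are called {\it the discrepancy of the line} and {\it the crossing
discrepancy of the arrangement}. If all lines are concurrent or all
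are parallel, then $\disc(\A)=0$. Such arrangements will be called
{\it trivial}.

\medskip

\noindent
{\bf Example 1.}
For $j=1,\dots,n$, let $L_j$ be the tangent line $y-2jx+j^2=0$ to the
parabola $y=x^2$. At the vertex $L_a\cap L_b$ the polynomial
$y-2jx+j^2$ equals $(a-j)(b-j)$. Hence
$$
\disc(L_j)=\tfrac12\,\big|\,(n+1-2j)^2-(n-1)\,\big|\ .
$$
The middle lines divide the vertices almost evenly, while the first
line has discrepancy $\binom{n-1}{2}$.

\medskip

The crossing discrepancy was studied by B\'ar\'any in
\cite[Section 2]{Ba}. He conjectured that there is an absolute
constant $c>0$ such that
\begin{equation}\label{conj}
\disc(\A)\ >\ c\,|X|
\end{equation}
for every nontrivial arrangement. He proved \eqref{conj} in the case
where no two lines are parallel and no three are concurrent.

In general position, counting vertices is the same as counting pairs
of lines. In an arbitrary arrangement, a region may contain the
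crossings of many pairs and still contain few vertices. For this
reason \eqref{conj} does not follow from the case of general position
by a perturbation of the lines.

We prove \eqref{conj} for all nontrivial arrangements. Let $n-s$ be
the largest number of lines of $\A$ which are concurrent or mutually
parallel. Then $|X|\leq sn$, and we show that
$$
\big|\,\{\,L\in\A\ :\ \disc(L)\geq c\,s\,n\,\}\,\big|\ \geq\ c\,s\ .
$$
This is our main result, Theorem \ref{main}. It also holds if the
vertices are counted with multiplicities. Since $\disc(L)\leq|X|$, the
result refines Beck's theorem \cite{Be}, which says in dual form that
the number of vertices has order $sn$.

\medskip

\noindent
{\bf Example 2.}
Take $n-1$ parallel lines and one transversal, $n\geq3$. Then $s=1$,
$|X|=n-1$, and $\disc(\A)=n-2$.

\medskip

\noindent
{\bf Example 3.}
Let $s$ be even, $0<s<n/2$. Take $n-s$ lines through the origin, and
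$s/2$ pairs of lines which miss the origin and are symmetric with
respect to it. The set $X$ is centrally symmetric, so every line
through the origin has discrepancy zero. Thus at most $s$ lines have
nonzero discrepancy.

\medskip

The proof compares two opposite angles formed by a pair of lines.
Suppose that $s$ has order $n$, and fix a small $\gamma>0$. We move a
vertical line from left to right and stop as soon as some line of $\A$
has been crossed about $\gamma n$ times. This gives a pair of lines
whose left angle contains $O(\gamma^2n^2)$ vertices. With the help of
the Szemer\'edi--Trotter theorem \cite{ST}, the pair can be chosen so
that the right angle contains $\Omega(\gamma^{3/2}n^2)$ vertices. The
two lines then cannot both be balanced. The case of small $s$ is
treated by a direct calculation. The resulting constant $c$ is very
small, and we do not try to optimize it.

Section \ref{sec arr} contains the notation and an inequality for two
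lines. In Section \ref{sec light} we estimate the multiplicities of
vertices, and in Section \ref{sec angles} we construct the pair of
unequal angles. The main theorem is formulated in Section
\ref{sec main}. The longer proofs are collected in Section
\ref{sec proofs}.

\section{Arrangements and weights}\label{sec arr}

\subsection{Pencils}

We regard $\R^2$ as a part of the real projective plane. For a point
$v$ of the projective plane, the set of lines of $\A$ containing $v$
is called {\it the pencil with center $v$}. Denote its size by $a(v)$.
A pencil with center at infinity consists of parallel lines. Points at
infinity are not regarded as vertices. Set
$$
s\ =\ n-\max_v\,a(v)\ .
$$
The arrangement is nontrivial if and only if $s\geq1$. We assume this
from now on.

A vertex other than the center of a largest pencil lies on one of the
$s$ remaining lines. Hence
\begin{equation}\label{upper}
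|X|\ \leq\ 1+s(n-s)+\binom s2\ \leq\ sn\ .
\end{equation}

We choose affine coordinates $x,y$ so that no line of $\A$ is vertical
and distinct vertices have distinct abscissas.

\subsection{Admissible weights}

A function $w:X\to\R$ will be called {\it an admissible weight} if
$$
1\ \leq\ w(v)\ \leq\ \binom{a(v)}2\ ,\qquad v\in X\ .
$$
The smallest admissible weight counts vertices, and the largest counts
crossing pairs of lines. For $S\subset\R^2$, set
$w(S)=\sum_{v\in X\cap S}w(v)$.

Let $f$ be a polynomial of degree one vanishing on $L\in\A$. Define
$$
D_w(f)=\sum_{v\in X}w(v)\,\sgn f(v)\ ,
\qquad
\disc_w(L)=|D_w(f)|\ .
$$
For $w=1$ we have $\disc_w(L)=\disc(L)$.

\subsection{Opposite angles}

Let $L,K\in\A$, where $K$ has greater slope than $L$. Denote by
\begin{enumerate}
\item[$\bullet$] $P(L,K)$ the set of points other than $L\cap K$ which
lie on or above $L$ and on or below $K$,
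\item[$\bullet$] $N(L,K)$ the set of points other than $L\cap K$ which
lie on or below $L$ and on or above $K$.
\end{enumerate}
These sets will be called {\it the right angle} and {\it the left
angle} of the pair. The names refer to their positions with respect to
the apex $L\cap K$.

\begin{lemma}\label{two lines}
For any admissible weight,
$$
\disc_w(L)+\disc_w(K)\ \geq\ w(P(L,K))-2\,w(N(L,K))\ .
$$
\end{lemma}

\begin{proof}
Choose defining polynomials $f$ of $L$ and $g$ of $K$ so that $f$ is
positive above $L$ and $g$ is positive below $K$. The function
$\sgn f+\sgn g$ is at least $1$ on the right angle, at least $-2$ on
the left angle, and zero elsewhere.
\end{proof}

\begin{lemma}\label{nonzero}
For any admissible weight, some line $L\in\A$ has
$\disc_w(L)\geq1/2$.
\end{lemma}

\begin{proof}
Take two lines through the leftmost vertex $v$. Their left angle
contains no vertices. Since $s\geq1$, some line of $\A$ misses $v$. It
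crosses at least one of the two lines, and the crossing lies in their
right angle. Apply Lemma \ref{two lines}.
\end{proof}

\section{Multiplicities of vertices}\label{sec light}

\subsection{The Szemer\'edi--Trotter theorem}

\begin{theorem}[\cite{ST}]\label{SzT}
There is an absolute constant $C$ with the following property. For any
$n$ distinct lines in the real projective plane and any real $t\geq2$,
the number of points lying on at least $t$ of the lines is at most
$C\,(n^2/t^3+n/t)$.
\end{theorem}

The theorem is usually stated in the affine plane. The projective form
follows by choosing a line at infinity which avoids all intersection
points.

\begin{lemma}\label{dyadic}
For $k\geq2$ and $\theta>0$ we have
$$
\sum_{k\leq a(v)\leq\theta n}a(v)^2\ \leq\
8C\Big(\frac1k+\theta\Big)n^2\ ,
\qquad
\sum_{a(v)\geq k}a(v)\ \leq\ \frac{3Cn^2}{k^2}+2Cn\log_2n\ ,
$$
where the sums are over points of the projective plane.
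\end{lemma}

\begin{proof}
The points with $t\leq a(v)<2t$ contribute at most $4C(n^2/t+nt)$ to
the first sum and at most $2C(n^2/t^2+n)$ to the second. Add these
bounds for $t=k,2k,4k,\dots$, with $t\leq\theta n$ in the first case
and $t\leq n$ in the second.
\end{proof}

\subsection{Light pairs}

For the rest of the paper set
$$
\eta=1/2000\ .
$$
Let $\B\subset\A$. Denote by $b(v)$ the number of lines of $\B$
through a point $v$. Let $R>0$. A pair $(K,M)\in\B\times\A$ will be
called {\it $R$-light} if $K$ and $M$ are distinct and meet at a
vertex $v$ with
$$
a(v)\,b(v)\ \leq\ R\ .
$$
Any vertex is the crossing of at most $R$ such pairs.

\begin{lemma}\label{light}
There is an absolute constant $A$ with the following property. Let
$0<\gamma<1$, and let $n$ be sufficiently large in terms of $\gamma$.
Assume that $s>\eta n$ and that $\B\subset\A$ has
$m=\lceil\gamma n\rceil$ elements. Then at least $\eta mn/2$ pairs are
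$A\gamma^{-1/2}$-light.
\end{lemma}

This is an unbalanced version of the counting argument of Beck
\cite{Be}. The proof is given in Section \ref{proof light}. What
matters below is that $\gamma^{-1/2}$ grows more slowly than
$\gamma^{-1}$ as $\gamma\to0$.

\section{Unequal angles}\label{sec angles}

\subsection{Fans}

Let $m$ be a positive integer. Let $L\in\A$, $t\in\R$, and let
$\B\subset\A$ be a set of $m$ lines. The triple $(L,\B,t)$ will be
called {\it an $m$-fan} if it has the following properties.
\begin{enumerate}
\item[F1.] Every $K\in\B$ has greater slope than $L$ and crosses $L$
at a point with abscissa at most $t$.
\item[F2.] Every line of $\B\cup\{L\}$ is crossed by fewer than $3m$
lines of $\A$ in the half-plane $x<t$.
\item[F3.] For every $K\in\B$, at most $2m-2$ lines of $\A$ pass
through $L\cap K$ and have slope strictly between the slopes of $L$
and $K$.
\end{enumerate}

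\begin{lemma}\label{fan}
Assume that $3m\leq s$. Let $\G\subset\A$ and $|\A\setminus\G|<m$.
Then, possibly after replacing $y$ with $-y$, there is an $m$-fan
$(L,\B,t)$ with $\B\cup\{L\}\subset\G$.
\end{lemma}

For the proof see Section \ref{proof fan}.

\subsection{The angles of a fan}

\begin{lemma}\label{left}
Let $(L,\B,t)$ be an $m$-fan and $w$ an admissible weight. Then
$$
w(N(L,K))\ \leq\ 32\,m^2
$$
for every $K\in\B$.
\end{lemma}

\begin{lemma}\label{right}
Let $(L,\B,t)$ be an $m$-fan, and let $R,e>0$. Assume that at least
$e+6m^2+R$ pairs in $\B\times\A$ are $R$-light. Then
$$
|X\cap P(L,K)|\ \geq\ \frac{e^2}{2\,m\,n\,R}
$$
for some $K\in\B$.
\end{lemma}

These two lemmas are proved in Sections \ref{proof left} and
\ref{proof right}.

\section{The discrepancy estimate}\label{sec main}

\subsection{Arrangements with no dominant pencil}

\begin{theorem}\label{spread}
There are absolute constants $\gamma\in(0,1)$ and $n_0$ with the
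following property. If $n\geq n_0$ and $s>\eta n$, then for any
admissible weight at least $\gamma n$ lines $L\in\A$ satisfy
$\disc_w(L)\geq\gamma^2n^2$.
\end{theorem}

The proof is in Section \ref{proof spread}.

\subsection{Arrangements with a dominant pencil}

\begin{theorem}\label{pencil}
If $1\leq s\leq\eta n$, then for any admissible weight at least $s/16$
lines $L\in\A$ satisfy $\disc_w(L)\geq sn/500$.
\end{theorem}

The proof is in Section \ref{proof pencil}.

\subsection{The main theorem}

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let
$\A$ be an arrangement of $n$ lines in $\R^2$ whose largest pencil has
$n-s$ lines, $s\geq1$. Let $w$ be an admissible weight. Then at least
$cs$ lines $L\in\A$ satisfy
$$
\disc_w(L)\ \geq\ c\,s\,n\ .
$$
\end{theorem}

We deduce the theorem in Section \ref{proof main}. Taking $w=1$ and
using \eqref{upper}, we obtain B\'ar\'any's conjecture.

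\begin{corollary}
Every nontrivial arrangement of lines satisfies
$\disc(\A)\geq c\,|X|$. Hence \eqref{conj} holds with any smaller
positive constant. \hfill$\square$
\end{corollary}

For $w=1$, the order $sn$ of the discrepancy in Theorem \ref{main}
cannot be increased, by \eqref{upper}. The order $s$ of the number of
lines cannot be increased, by Example 3.

\section{Proofs}\label{sec proofs}

\subsection{Proof of Lemma \ref{light}}\label{proof light}

Choose absolute constants $k_0,k_1\geq2$ such that
$$
4\sqrt{2C/k_0}\ \leq\ \eta/8\ ,
\qquad
3C/k_1^2\ \leq\ \eta/8\ .
$$
Set $A=\max(k_0^2,k_1)$ and $R=A\gamma^{-1/2}$.

There are $m(n-1)$ pairs of distinct lines in $\B\times\A$. Each pair
meets at one point of the projective plane, and at most $a(v)b(v)$
pairs meet at a given point $v$. We discard the pairs meeting at
points of the following three kinds.

\smallskip

(i) {\it Points with $a(v)>n/k_0$.} By Theorem \ref{SzT}, for large
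$n$ the number $h$ of these points is bounded by an absolute constant.
A line through $j$ of them contributes $j\leq1+\binom j2$ to the sum
of the numbers $b(v)$. Two points lie on only one line, so this sum is
at most $m+\binom h2$. Also $a(v)\leq n-s<(1-\eta)n$. Hence we discard
at most $(1-\eta)mn+O(n)$ pairs.

\smallskip

(ii) {\it Points with $b(v)\geq2$ and $k_0\leq a(v)\leq n/k_0$.} For
these points,
$$
\sum b(v)^2\ \leq\ 2\sum b(v)(b(v)-1)\ \leq\ 2m^2\ ,
$$
and $\sum a(v)^2\leq16Cn^2/k_0$ by Lemma \ref{dyadic}. By the
Cauchy--Schwarz inequality, we discard at most
$4mn\sqrt{2C/k_0}\leq\eta mn/8$ pairs.

\smallskip

(iii) {\it Points with $b(v)=1$ and $a(v)\geq k_1\gamma^{-1/2}$.} By
Lemma \ref{dyadic}, we discard at most
$$
3C\gamma n^2/k_1^2+2Cn\log_2n\ \leq\ \eta mn/8+O(n\log n)
$$
pairs.

\smallskip

Let a remaining pair meet at $v$. Either $2\leq b(v)\leq a(v)<k_0$, or
$b(v)=1$ and $a(v)<k_1\gamma^{-1/2}$. In both cases $a(v)b(v)\leq R$.
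Each line of $\B$ has one point at infinity, so at most $mR$ of the
remaining pairs meet at infinity. All other remaining pairs are
$R$-light. Their number is at least
$$
\tfrac34\,\eta mn-mR-O(n\log n)\ .
$$
For fixed $\gamma$ and large $n$, this exceeds $\eta mn/2$.
\hfill$\square$

\subsection{Proof of Lemma \ref{fan}}\label{proof fan}

The set $\G$ is not empty, since $m<n$. A class of parallel lines has
at most $n-s$ members, so every line is crossed by at least $s\geq3m$
others. Let $t$ be the smallest number such that some line $L\in\G$ is
crossed by at least $3m$ lines of $\A$ in the half-plane $x\leq t$. By
minimality, every line of $\G$ is crossed by fewer than $3m$ lines in
the half-plane $x<t$.

More than $2m$ lines of $\G$ cross $L$ in the half-plane $x\leq t$.
Replacing $y$ with $-y$ if necessary, we may assume that at least $m$
of them have greater slope than $L$. Among the latter, choose $m$
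lines with the smallest slopes, breaking ties arbitrarily. Let $\B$ be
the set of the chosen lines. Properties F1 and F2 hold.

Let $K\in\B$. Consider a line through $L\cap K$ with slope strictly
between the slopes of $L$ and $K$. If it belongs to $\G$, then it
belongs to $\B\setminus\{K\}$. At most $m-1$ lines do not belong to
$\G$. This proves F3.
\hfill$\square$

\subsection{Proof of Lemma \ref{left}}\label{proof left}

Let $M\in\A\setminus\{L,K\}$ meet $N(L,K)$. The closure of the angle
contains no line, so $M$ meets its boundary. There are two
possibilities.

The line $M$ may meet the boundary at a point other than the apex. By
F1, that point lies in the half-plane $x<t$. By F2, there are at most
$2(3m-1)$ such lines.

Otherwise, $M$ passes through the apex and through an interior point
of the angle. By F3, there are at most $2m-2$ such lines.

Together with $L$ and $K$, fewer than $8m$ lines meet $N(L,K)$. Every
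line through a vertex of the angle is one of them. Hence
$$
w(N(L,K))\ \leq\ \sum_{v\in X\cap N(L,K)}\binom{a(v)}2\ \leq\
\binom{8m}2\ \leq\ 32\,m^2\ .
$$
\hfill$\square$

\subsection{Proof of Lemma \ref{right}}\label{proof right}

From the $R$-light pairs $(K,M)$ remove
\begin{enumerate}
\item[$\bullet$] the pairs for which $K\cap M$ has abscissa less than
$t$,
\item[$\bullet$] the pairs for which $M$ crosses $L$ at a point with
abscissa less than $t$,
\item[$\bullet$] the pairs for which $K\cap M$ has abscissa $t$.
\end{enumerate}
By F2, each of the first two groups has at most $3m^2$ pairs. At most
one vertex has abscissa $t$, so the third group has at most $R$ pairs.
The set $E$ of the remaining pairs has at least $e$ elements. By F1,
for $(K,M)\in E$ the point $K\cap M$ lies strictly above $L$ and
belongs to $P(L,K)$. In particular, $M\neq L$.

For $M\in\A$, set $E_M=\{K:(K,M)\in E\}$. We claim that for any
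$K,K'\in E_M$,
\begin{equation}\label{compare}
K'\cap M\in P(L,K)\qquad\text{or}\qquad K\cap M\in P(L,K')\ .
\end{equation}

Suppose that $M$ crosses $L$ at a point $z$. The abscissa of $z$ is at
least $t$, so by F1 the point $z$ belongs to the closures of both
angles. The points $K\cap M$ and $K'\cap M$ lie on the open ray of $M$
which starts at $z$ and runs above $L$. By symmetry, assume that
$K'\cap M$ lies on the segment from $z$ to $K\cap M$. The closure of
$P(L,K)$ is convex, and hence contains $K'\cap M$. This point is not
on $L$, so it is not the apex. Thus $K'\cap M\in P(L,K)$.

Suppose that $M$ is parallel to $L$. By symmetry, assume that
$K'\cap M$ is not to the left of $K\cap M$. Since $K$ has greater
slope than $M$, the point $K'\cap M$ lies on or below $K$. It also
lies strictly above $L$. This proves \eqref{compare}.

Consider the triples $(K,K',M)$ with $K,K'\in E_M$ and
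$K'\cap M\in P(L,K)$. By \eqref{compare}, their number is at least
$$
\frac12\sum_{M\in\A}|E_M|^2\ \geq\ \frac{e^2}{2n}\ .
$$
Some line $K\in\B$ is the first member of at least $e^2/(2mn)$
triples. Thus at least $e^2/(2mn)$ pairs of $E$ cross in $P(L,K)$. At
most $R$ of them cross at the same vertex.
\hfill$\square$

\subsection{Proof of Theorem \ref{spread}}\label{proof spread}

Let $A$ be the constant of Lemma \ref{light}. Fix $\gamma>0$ such that
$$
\gamma\ \leq\ \frac{\eta}{100}\ ,
\qquad
258\,\gamma^{1/2}\ \leq\ \frac{\eta^2}{32A}\ .
$$
Set $m=\lceil\gamma n\rceil$ and $R=A\gamma^{-1/2}$. Choose $n_0$ so
that for $n\geq n_0$ Lemma \ref{light} applies, $m\leq2\gamma n$, and
$R\leq\eta mn/8$. Then $3m\leq s$ and $6m^2\leq\eta mn/8$.

Let $\G$ be the set of lines $L\in\A$ with $\disc_w(L)<\gamma^2n^2$.
Suppose that $|\A\setminus\G|<m$. Lemma \ref{fan} gives an $m$-fan
$(L,\B,t)$ all of whose lines are in $\G$. By Lemma \ref{light}, we
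may apply Lemma \ref{right} with $e=\eta mn/4$. Hence for some
$K\in\B$,
$$
w(P(L,K))\ \geq\ |X\cap P(L,K)|\ \geq\ \frac{\eta^2mn}{32R}\ \geq\
\frac{\eta^2}{32A}\,\gamma^{3/2}n^2\ \geq\ 258\,\gamma^2n^2\ .
$$
By Lemma \ref{left},
$2\,w(N(L,K))\leq64m^2\leq256\,\gamma^2n^2$. Lemma \ref{two lines} now
gives
$$
\disc_w(L)+\disc_w(K)\ \geq\ 2\gamma^2n^2\ ,
$$
which is impossible for $L,K\in\G$. Therefore
$|\A\setminus\G|\geq m\geq\gamma n$.
\hfill$\square$

\subsection{Proof of Theorem \ref{pencil}}\label{proof pencil}

Let $K_1,\dots,K_p$ be a largest pencil and $O$ its center. Then
$p=n-s\geq1999\,s$. The other $s$ lines will be called {\it outer}.
They do not contain $O$.

For $v\in X$, let $\nu(v)$ be the number of pairs $(K_i,M)$, with $M$
outer, which cross at $v$. Define $D_\nu(f)$ by the same formula as
$D_w(f)$. The total mass of $\nu$ is at most $ps$, and $\nu$ has no
mass at $O$.

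Let $v\neq O$ be a vertex lying on exactly $q$ outer lines. It lies on
at most one line of the pencil. If $q=1$, then $w(v)=\nu(v)=1$. If
$q\geq2$, then both $w(v)$ and $\nu(v)$ lie between $0$ and
$\binom{q+1}2\leq3\binom q2$. Hence
\begin{equation}\label{error}
\sum_{v\in X\setminus\{O\}}|w(v)-\nu(v)|\ \leq\ 3\binom s2\ \leq\
2s^2\ .
\end{equation}
Since $s\leq n/2000$, we have $ps/256-2s^2\geq sn/500$. By
\eqref{error}, it is enough to find at least $s/16$ lines with
defining polynomials $f$ such that
\begin{equation}\label{goal}
D_\nu(f)\ \geq\ ps/256\ ,
\qquad\text{and $f(O)\geq0$ if $O\in\R^2$.}
\end{equation}

\subsubsection{The center is at infinity}

Number the parallel lines $K_i$ consecutively. Each of them carries
$\nu$-mass $s$. For $i\leq p/4$, a suitable defining polynomial $f$ of
$K_i$ has
$$
D_\nu(f)=s\,(p+1-2i)\ \geq\ ps/2\ .
$$
Thus $\lfloor p/4\rfloor\geq s$ lines satisfy \eqref{goal}.

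\subsubsection{The center is a vertex}

Take $O$ as the origin. Number the lines of the pencil so that $K_i$
is spanned by $e_i=(\cos\theta_i,\sin\theta_i)$, where
$0\leq\theta_1<\dots<\theta_p<\pi$. An outer line $M$ has a defining
polynomial
$$
f_M(v)=1-\ell_M(v)\ ,
$$
where $\ell_M$ is a nonzero linear form.

Let $\alpha_i$ and $\beta_i$ be the numbers of outer lines with
$\ell_M(e_i)>0$ and with $\ell_M(e_i)<0$, respectively. These are the
$\nu$-masses of the two rays of $K_i$. Set
$$
\delta_i\ =\ \alpha_i-\beta_i\ =\ \sum_M\sgn\ell_M(e_i)\ .
$$
A nonzero linear form vanishes at only one point of the half-circle
$0\leq\theta<\pi$. Hence each sequence $\sgn\ell_M(e_i)$,
$i=1,\dots,p$, is monotone and has at most one zero. It follows that
\begin{equation}\label{variation}
\sum_{i=1}^{p-1}|\delta_{i+1}-\delta_i|\ \leq\ 2s\ ,
\end{equation}
and that $\alpha_i+\beta_i=s$ for all but at most $s$ indices $i$.

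\medskip

\noindent
{\it Case 1: at least $p/2$ indices satisfy $|\delta_i|\leq s/2$.}
In this case we use the outer lines. If $\ell_{M'}(e_i)\neq0$, then
$K_i\cap M'=e_i/\ell_{M'}(e_i)$. Therefore
$$
\sum_MD_\nu(f_M)\ =\ \sum_{i=1}^p\ \
\sum_{M,M'\,:\ \ell_{M'}(e_i)\neq0}
\sgn\Big(1-\frac{\ell_M(e_i)}{\ell_{M'}(e_i)}\Big)\ ,
$$
where $M$ and $M'$ run over the outer lines.

Fix $i$. The terms with $M=M'$ vanish. If $\ell_M(e_i)$ and
$\ell_{M'}(e_i)$ are nonzero and have the same sign, then the terms
$(M,M')$ and $(M',M)$ cancel. If they have opposite signs, then both
terms equal $1$. The terms with $\ell_M(e_i)=0$ equal $1$. So the
inner sum is at least $2\alpha_i\beta_i$.

For at least $p/2-s\geq p/3$ indices we have
$$
2\alpha_i\beta_i\ =\ (s^2-\delta_i^2)/2\ \geq\ 3s^2/8\ .
$$
Hence $\sum_MD_\nu(f_M)\geq ps^2/8$. The sum has $s$ terms, each at
most $ps$. Consequently at least $s/16$ of them are at least $ps/16$.
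Since $f_M(O)=1$, the corresponding lines satisfy \eqref{goal}.

\medskip

\noindent
{\it Case 2: more than $p/2$ indices satisfy $|\delta_i|>s/2$.}
In this case we use the lines of the pencil. Divide $1,\dots,p$ into
consecutive blocks, starting a new block as soon as $\delta_i$ differs
by more than $s/8$ from its value at the beginning of the current
block. By \eqref{variation}, there are at most $16$ blocks. Some block
$I$ contains more than $p/32$ indices with $|\delta_i|>s/2$. Two
values of $\delta_i$ in one block differ by at most $s/4$. Hence all
$\delta_i$, $i\in I$, have the same sign and have absolute value
greater than $s/4$.

The line $K_i$ is defined by $g_i(v)=\det(e_i,v)$. We have
$$
D_\nu(g_i)=\sum_{j>i}\delta_j-\sum_{j<i}\delta_j\ ,
\qquad
D_\nu(g_i)-D_\nu(g_{i+1})=\delta_i+\delta_{i+1}\ .
$$
Thus the sequence $D_\nu(g_i)$, $i\in I$, is monotone, with steps of
absolute value greater than $s/2$. At most $p/64+1$ of its terms have
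absolute value less than $ps/256$. For each of the other indices in
$I$, one of the polynomials $\pm g_i$ satisfies \eqref{goal}. The
number of these indices exceeds $p/64-1\geq s$.
\hfill$\square$

\subsection{Proof of Theorem \ref{main}}\label{proof main}

Let $\gamma$ and $n_0$ be as in Theorem \ref{spread}. Set
$$
c\ =\ \min\Big(\,\frac1{500}\,,\ \gamma^2,\ \frac1{2n_0^2}\,\Big)\ .
$$
If $s\leq\eta n$, apply Theorem \ref{pencil}. If $s>\eta n$ and
$n\geq n_0$, apply Theorem \ref{spread} and the inequality $s\leq n$.
If $n<n_0$, then $cs\leq1$ and $csn\leq1/2$, so the line given by
Lemma \ref{nonzero} suffices.
\hfill$\square$

\begin{thebibliography}{ST}

\bibitem[Ba]{Ba}
I. B\'ar\'any, {\it Line arrangements, bounded cells, and
discrepancy}, arXiv:2609.23203 (2026).

\bibitem[Be]{Be}
J. Beck, {\it On the lattice property of the plane and some problems
of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry},
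Combinatorica {\bf 3} (1983), 281--297.

\bibitem[ST]{ST}
E. Szemer\'edi and W. T. Trotter, {\it Extremal problems in discrete
geometry}, Combinatorica {\bf 3} (1983), 381--392.

\end{thebibliography}

\end{document}
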